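\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\UFP}{\textsc{UFP}}
\newcommand{\bagUFP}{\textsc{bagUFP}}
\newcommand{\twUFP}{\textsc{twUFP}}
\newcommand{\spanUFP}{\textsc{spanUFP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cost}{cost}

\title{Unsplittable Flow on a Path with Time Windows:\\ Ratio $4/3+\eps$ with Resource Augmentation,\\ No Constant Ratio Without}
\author{Claude}
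\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of Time-Windows Unsplittable Flow on a Path (\twUFP) consists of a path with edge capacities and of tasks, each with a demand, a weight, a length and a time window. One has to place a heaviest possible set of tasks inside their windows without overloading an edge. Armbruster, Grandoni, Husi\'c, Tinguely and Wiese [IPCO 2025] showed that the problem is $\mathsf{APX}$-hard and gave a quasi-polynomial-time $(2+\eps)$-approximation under resource augmentation. They asked whether a constant ratio is possible without augmentation.

We answer this question negatively. Approximating \twUFP{} within \emph{any} constant is $\mathsf{NP}$-hard, even if all windows are equal and all numbers are polynomially bounded. Under resource augmentation, we lower the ratio from $2+\eps$ to $4/3+\eps$, again in quasi-polynomial time. Finally, we give a polynomial-time $O(\log\log m)$-approximation without augmentation for paths with $m$ edges. It works for the more general problem with bag constraints, where the best previous ratio for $n$ tasks was $O(\log n/\log\log n)$.
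\end{abstract}

\section{Introduction}

The input of Unsplittable Flow on a Path (\UFP) is a path with a set $E$ of $m$ edges, capacities $u(e)\in\N_0$, and a set $T$ of $n$ tasks. Task $i$ has a \emph{weight} $w(i)\in\N$, a \emph{demand} $d(i)\in\N$ and a subpath $P(i)$; we identify subpaths with their edge sets. A set $S\subseteq T$ is feasible if on each edge $e$ its \emph{load} $\sum_{i\in S:e\in P(i)}d(i)$ is at most $u(e)$, and one looks for a feasible set of largest weight $w(S)$. Reading the edges as time steps, this is the problem of choosing jobs that share a resource with varying supply. It has a PTAS~\cite{GMW22}.

In Time-Windows \UFP{} (\twUFP) the algorithm also decides when the jobs run. Task $i$ comes with a \emph{length} $p(i)$ and a subpath $\tw(i)$, its \emph{time window}. If $i$ is selected, then $P(i)$ may be any subpath of $\tw(i)$ with $p(i)$ edges. The case in which $\tw(i)=E$ for all $i$ is called \spanUFP. A more general problem is \bagUFP, that is, \UFP{} with the tasks partitioned into \emph{bags}, each of which may contribute at most one task. A \twUFP{} task corresponds to the bag of its at most $m$ placements. We write $\opt$ for the optimal weight. An algorithm with \emph{$(1+\eps)$-resource augmentation} may put load $(1+\eps)u(e)$ on $e$, while $\opt$ still refers to the original capacities.

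Our starting point is the work of Armbruster, Grandoni, Husi\'c, Tinguely and Wiese~\cite{AGHTW25}. They proved that \spanUFP{} is $\mathsf{NP}$-hard to approximate within $2755/2754$. With resource augmentation and quasi-polynomial time, they obtained the ratios $2+\eps$ for \twUFP{} and $1+\eps$ for \spanUFP. They left open whether \twUFP{} has a constant-factor approximation without augmentation, in polynomial or at least quasi-polynomial time. We settle this question and improve their ratio for \twUFP.

\subsection{Our Results and Techniques}

Our first theorem replaces $2755/2754$ by an arbitrary constant.

\begin{theorem}\label{thm:hard}
For every constant $\alpha\ge1$ it is $\mathsf{NP}$-hard to approximate \spanUFP{} (hence \twUFP{} and \bagUFP) within $\alpha$, even if $m$ and all demands, capacities and weights are polynomially bounded in $n$. Moreover, there is a constant $c>0$ such that no quasi-polynomial-time algorithm has ratio $c\log\log\log(nm)$, unless $\mathsf{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{poly}(\log n)})$.
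\end{theorem}

Unlike the reduction in~\cite{AGHTW25}, ours uses weights. This is unavoidable, since the unweighted problem has a constant-factor approximation~\cite{GIU15}. By Theorem~\ref{thm:hard}, a slight increase of the capacities moves \spanUFP{} from having no constant ratio to having a quasi-polynomial approximation scheme. For general windows we show that such an increase allows a ratio well below $2$. Throughout, $n,m\ge2$, and running times omit factors polynomial in the input size.

\begin{theorem}\label{thm:alg}
For every $\eps>0$, \twUFP{} has a deterministic $(4/3+\eps)$-approximation under $(1+\eps)$-resource augmentation that runs in time $(nm)^{O_\eps(\log^2n\log^2m)}$. On instances with $D$ distinct demands, the same ratio can be achieved without augmentation in time $(nm)^{O_\eps(D\log n\log^2m)}$.
\end{theorem}

The case $D=1$ contains weighted non-preemptive throughput maximization with time horizon $m$. As far as we know, no ratio below $2$ was available for that problem on one machine without speed augmentation, even in quasi-polynomial time. Our third result limits how far Theorem~\ref{thm:hard} can be pushed.

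\begin{theorem}\label{thm:loglog}
\bagUFP, and hence \twUFP, has a polynomial-time $O(\log\log m)$-approximation without resource augmentation.
\end{theorem}

In \bagUFP{} one may assume $m<2n$ by merging edges, so this improves the ratio $O(\log n/\log\log n)$ of~\cite{GIU15} to $O(\log\log n)$. Two questions remain: where the truth lies between $\log\log\log m$ and $\log\log m$, and whether $4/3+\eps$ can be lowered to $1+\eps$.

We outline the proofs, beginning with Theorem~\ref{thm:alg}. The algorithm of~\cite{AGHTW25} halves the path recursively. A task whose window contains the midpoint could be selected in both halves, and the factor $2$ is the price of forbidding one of them. We allow both. As in~\cite{AGHTW25}, we separate the reservation of space from the choice of the task that fills it; our requests and vouchers are a two-sided version of their artificial tasks and boxes. In this way a task, wherever it runs, is claimed at one of only two leaves of the recursion, namely the two ends of its window. We then replace the enumeration of guesses by a linear program over sequences of guesses. Given the guesses made until the two ends are separated, the program bounds the expected number of claims by $1$, and the two claims are independent. Double claims therefore cost at most a quarter of the weight.

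For Theorem~\ref{thm:hard} we first show that \spanUFP{} can express a selection problem on trees, in which a selected node excludes some of its ancestors and each label is paid only once. From 3-Dimensional Matching we then build a tree of depth $H$ whose leaves are sets. In a yes-instance a thin subtree covers the universe, while in a no-instance every subtree has a ratio of coverage to cost that is worse by a factor $\Omega(H)$. This step follows the recursive hardness proof of Halperin and Krauthgamer for Group Steiner Tree~\cite{HK03} in spirit, but we need a version with additional branching, which we analyze with the Motzkin--Straus inequality. Our problem has no costs, so we create them: into every edge of the tree we insert an instance built earlier, which is lost when the edge is used. In a yes-instance the new sets are worth this loss, and repeating the construction drives the optimum above $1/2$. In a no-instance they stop being worth it once the optimum reaches $O(1/H)$.

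For Theorem~\ref{thm:loglog} the difficult tasks are those that use more than half of some edge, and these can be drawn as rectangles~\cite{BSW14}. We associate with each rectangle an interval of scales in $\{0,\dots,\log m\}$. A dyadic decomposition of the \emph{scales} gives $O(\log\log m)$ categories, and within a category eight points per rectangle witness all intersections.

\subsection{Related work}

Halving the path and rounding the tasks that cross the midpoint goes back to the QPTAS for \UFP{} in~\cite{BCES06}. For \bagUFP, an $O(\log n)$-approximation~\cite{CCGRS14} preceded~\cite{GIU15}. Weighted independent set of rectangles has an $O(\log\log n)$-approximation~\cite{CW21}, but that result does not cover bags. The distinction between corner and crossing intersections that we use appears in~\cite{LNO04,CH12}.

Weighted throughput maximization on one machine has a $2$-approximation when the horizon is polynomially bounded~\cite{BBFNS01,BD00}, and a quasi-polynomial approximation scheme with speed augmentation~\cite{ILMT15}. For \emph{unweighted} jobs the polynomial-time ratio recently dropped to $4/3+\eps$~\cite{AGTW26}, then to $17/13+\eps$~\cite{TX26} and $12/11+\eps$~\cite{CKKMOS26}. The constant in~\cite{AGTW26} comes from the same calculation as ours, for the two boundary blocks of a job. These three papers treat neither weights nor demands.

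Top-down randomized rounding on a tree is due to Garg, Konjevod and Ravi~\cite{GKR00}. It has been applied to linear programs over recursion trees of logarithmic depth in, for example,~\cite{GLL19,DKL23,BLR25}, where covering constraints typically cost a logarithmic factor.

\section{A $(4/3+\eps)$-approximation for \twUFP}\label{sec:alg}

Let $1/\eps\ge4$ be an integer. The \emph{class} of task $i$ is the pair $(w(i),d(i))$. In this section weights and demands may be positive rationals. The next lemma, a variant of the preprocessing in~\cite{AGHTW25}, is proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:pre}
Suppose that an algorithm always returns a feasible solution of weight at least $\alpha\cdot\opt$. With polynomial additional work we obtain the following.
\begin{enumerate}[label=(\alph*)]
\item For an instance with $D$ distinct demands, a feasible solution of weight at least $(1-2\eps)\alpha\cdot\opt$, using one call on an instance with $O_\eps(D\log n)$ classes.
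\item For any instance, a solution of weight at least $(1-3\eps)\alpha\cdot\opt$ with loads at most $(1+\eps)^2u(e)$, using at most $n/\eps$ calls on instances with $O_\eps(\log^2n)$ classes.
\end{enumerate}
\end{lemma}

From now on the instance has $C$ classes and we use no further augmentation. By adding unused edges we make $m$ a power of $2$. Halving $E$ repeatedly gives a binary tree of subpaths, called \emph{intervals}, whose root is $E$ and whose leaves are the single edges. The first and the last edge of $\tw(i)$ are the \emph{ends} of task $i$, and $\tp(i)$ is the smallest interval containing $\tw(i)$. Let $\beta=3/\eps^2$.

\subsection{Subproblems}

A \emph{type} is a triple $\tau=(c,R,\ell)$ consisting of a class $c$, a subpath $R$ and an integer $1\le\ell\le|R|$. A \emph{slot} of type $\tau$ is a pair $(\tau,Q)$, where $Q$ is a subpath of $R$ with at least $\ell$ edges. It puts the demand of $c$ on every edge of $Q$. Task $i$ \emph{fits} $\tau$ if its class is $c$ and $|Q\cap\tw(i)|\ge p(i)$ for every slot $(\tau,Q)$.

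Each interval $I$ inherits from its parent two multisets of types, the \emph{requests} and the \emph{vouchers}. For the root both are empty. A request is an obligation to create a slot, and a voucher is the right to fill one. A \emph{move} at $I$ has three steps.
\begin{enumerate}
\item \emph{Issue.} Choose a multiset of types with at most $\beta$ distinct types per class. Add it both to the requests and to the vouchers. Afterwards each of the two multisets must have size at most $n$.
\item \emph{Place.} Remove some requests and turn each of them into a slot of the same type whose path lies in $I$. The slots of one class created in this step may use at most $\beta$ distinct paths.
\item \emph{Split.} If $|I|>1$, pass each remaining request and each voucher to one of the two children. If $I=\{e\}$, then no request may remain, and the slots placed at $I$ and its ancestors must put load at most $u(e)$ on $e$.
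\end{enumerate}
A \emph{history} for $I$ is a sequence of legal moves for the intervals from the root down to and including $I$. Let $\cH(I)$ be the set of these histories, and write $\pi'\succeq\pi$ if $\pi$ is a prefix of $\pi'$. A \emph{plan} chooses one history for each interval, always extending the history of the parent.

For a leaf history $\pi\in\cH(\{e\})$, let $n_\pi(\tau)$ be the number of vouchers of type $\tau$ at $\{e\}$ after the move. A pair $(i,\tau)$ is \emph{admissible} for $\pi$ if $e$ is an end of $i$ and $i$ fits $\tau$. An \emph{assignment} for $\pi$ is a set of admissible pairs in which every task occurs at most once and every type $\tau$ at most $n_\pi(\tau)$ times. It \emph{claims} the tasks that occur in it.

\begin{lemma}\label{lem:feasible}
Given a plan and an assignment for each of its leaf histories, we can compute in polynomial time a feasible schedule of all claimed tasks.
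\end{lemma}
\begin{proof}
Keep one pair $(i,\tau)$ for each claimed task. Requests and vouchers are issued together, every request becomes a slot, and every voucher reaches exactly one leaf. So for each type there are at least as many slots as pairs, and we can give each pair $(i,\tau)$ its own slot $(\tau,Q)$. Since $i$ fits $\tau$, we can schedule $i$ inside $Q\cap\tw(i)$. Any slot containing an edge $e$ was placed at $\{e\}$ or an ancestor, so the load on $e$ is at most $u(e)$ by Step~3.
\end{proof}

\subsection{The linear program and its rounding}

We use a variable $x_\pi\ge0$ for every history $\pi$, and a variable $y_{\pi,i,\tau}\ge0$ for every leaf history $\pi$ and admissible pair $(i,\tau)$. We maximize $\sum_{\pi,i,\tau}w(i)\,y_{\pi,i,\tau}$ subject to
\begin{align}
\sum_{\pi\in\cH(E)}x_\pi&=1,\label{lp:root}\\
\sum_{\pi'\in\cH(I'):\,\pi'\succeq\pi}x_{\pi'}&=x_\pi&&\text{for all $I$, all children $I'$ of $I$ and all }\pi\in\cH(I),\label{lp:child}\\
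\sum_\tau y_{\pi,i,\tau}&\le x_\pi&&\text{for all leaf histories $\pi$ and tasks }i,\label{lp:task}\\
\sum_i y_{\pi,i,\tau}&\le n_\pi(\tau)\,x_\pi&&\text{for all leaf histories $\pi$ and types }\tau,\label{lp:type}\\
\sum_{\pi'\succeq\pi}\sum_\tau y_{\pi',i,\tau}&\le x_\pi&&\text{for all tasks $i$ and all }\pi\in\cH(\tp(i)).\label{lp:once}
\end{align}

Let $(x,y)$ be an optimal solution. We sample a plan from the top down. The root receives $\pi$ with probability $x_\pi$. If an interval has received $\pi$, then each of its children independently receives $\pi'\succeq\pi$ with probability $x_{\pi'}/x_\pi$. By \eqref{lp:root} and \eqref{lp:child} these are probability distributions, and every history $\pi$ is sampled with probability $x_\pi$.

For a sampled leaf history $\pi$, constraints \eqref{lp:task} and \eqref{lp:type} put the vector $(y_{\pi,i,\tau}/x_\pi)_{i,\tau}$ into a bipartite $b$-matching polytope. Such polytopes are integral~\cite[Chapter~21]{Sch03}, so in polynomial time we can write the vector as a convex combination of assignments. We sample one assignment from this combination, independently for each leaf, and apply Lemma~\ref{lem:feasible}.

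\subsection{Running time}

\begin{lemma}\label{lem:time}
The linear program can be built, solved and rounded in time $(nm)^{O(C\log^2m/\eps^4)}$.
\end{lemma}
\begin{proof}
Fix a class and the earlier moves. The class has at most $m^3$ types, so Step~1 has at most $(m^3(n+1))^\beta$ outcomes. After it, at most $\beta'=\beta(1+\log m)$ distinct types of the class are present. Step~2 is described by $\beta$ paths and a multiplicity for each path and type, which gives at most $m^{2\beta}(n+1)^{\beta\beta'}$ outcomes. Step~3 has at most $(n+1)^{2\beta'}$ outcomes. Over all classes there are $(nm)^{O(C\beta^2\log m)}$ moves. A history has at most $1+\log m$ moves, and the running time is polynomial in the number of histories and the input size.
\end{proof}

\subsection{Approximation guarantee}

The analysis consists of two lemmas.

\begin{lemma}\label{lem:value}
The value of the linear program is at least $(1-3\eps)\opt$.
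\end{lemma}

\begin{lemma}\label{lem:round}
The expected weight of the claimed tasks is at least $3/4$ times the value of the linear program. This weight can also be reached deterministically within the time bound of Lemma~\ref{lem:time}.
\end{lemma}

For the first one we need linear grouping~\cite{FL81} in the following form.

\begin{lemma}\label{lem:group}
Let $T'$ be a finite set and $v\colon T'\to\N_0$. There are a set $S\subseteq T'$ with $|S|\ge(1-\eps)|T'|$, an injection $\sigma\colon S\to T'$ and a function $v'\colon S\to\N_0$ with at most $1/\eps$ distinct values such that $v(i)\le v'(i)\le v(\sigma(i))$ for all $i\in S$.
\end{lemma}
\begin{proof}
Write $T'=\{1,\dots,N\}$ with $v$ non-increasing, and let $g=\lfloor\eps N\rfloor$. Put $S=\{g+1,\dots,N\}$ and $\sigma(i)=i-g$. Cut $S$ into blocks of $g+1$ consecutive elements, the last block possibly being shorter. As $g+1>\eps N$, there are at most $1/\eps$ blocks. Let $v'(i)$ be the value of $v$ on the first element of the block of $i$. That element lies between $i-g$ and $i$.
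\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $(\OPT,P^*(\cdot))$ be an optimal solution, and let $J(i)$ be the smallest interval containing $P^*(i)$. We construct a plan with assignments that claim weight at least $(1-3\eps)\opt$ and claim no task twice. Its indicator vector satisfies \eqref{lp:root}--\eqref{lp:once}, which proves the lemma.

\emph{Few paths.} Fix an interval $J$ and a class, and let $T'$ be the set of tasks $i\in\OPT$ of this class with $J(i)=J$. Their paths share an edge $f$, namely the only edge of $J$ or the last edge of its left child. Let $a(i)$ and $b(i)$ count the edges of $P^*(i)$ to the left and to the right of $f$. Apply Lemma~\ref{lem:group} to $a$ and, separately, to $b$. Keep the at least $(1-2\eps)|T'|$ tasks that survive both applications. For such a task let $Q(i)$ consist of $f$, the $a'(i)$ edges to its left and the $b'(i)$ edges to its right. Then $P^*(i)\subseteq Q(i)\subseteq J$, and at most $1/\eps^2$ distinct paths $Q(i)$ arise.

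If $Q(i)$ contains an edge that equals $f$ or lies to its left, then so does $P^*(\sigma(i))$, where $\sigma$ is the injection for $a$. The right side is symmetric. Hence the paths $Q(i)$ put no more load on any edge than $T'$ did. After doing this for all intervals and classes, the paths $Q(i)$ respect the capacities.

\emph{Few types.} We now define for the kept tasks $i$ a slot $(\tau(i),Q'(i))$, an end $e(i)$, and an interval $I(i)$ that contains both $Q'(i)$ and $e(i)$. Let $c$ be the class of $i$.

If $J(i)$ contains an end of $i$, call it $e(i)$ and put $I(i)=J(i)$, $Q'(i)=Q(i)$ and $\tau(i)=(c,Q(i),|Q(i)|)$. Task $i$ fits this type because $P^*(i)\subseteq Q(i)\cap\tw(i)$.

Otherwise let $K(i)$ be the largest interval that contains $J(i)$ but no end of $i$. It meets $\tw(i)$, and therefore $K(i)\subseteq\tw(i)$. It is not the root. Let $I(i)$ be its parent, which contains an end $e(i)$. For every interval $K$ and class $c$, apply Lemma~\ref{lem:group} with $v(i)=|Q(i)|$ to the tasks of class $c$ with $K(i)=K$. Discard the tasks that do not survive, and for the others put $\tau(i)=(c,K,v'(i))$ and $Q'(i)=Q(\sigma(i))$. This is a slot, since $Q(\sigma(i))\subseteq K$ has at least $v'(i)$ edges. Task $i$ fits $\tau(i)$, since $K\subseteq\tw(i)$ and $v'(i)\ge|Q(i)|\ge p(i)$.

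Every application of Lemma~\ref{lem:group} was to tasks of equal weight, so the remaining weight is at least $(1-2\eps)(1-\eps)\opt\ge(1-3\eps)\opt$.

\emph{The plan.} For each remaining task $i$, issue $\tau(i)$ at $I(i)$. Pass the request down to the smallest interval containing $Q'(i)$, and place it there on $Q'(i)$. Pass the voucher down to $\{e(i)\}$, and put $(i,\tau(i))$ into the assignment of that leaf. An interval issues at most $1/\eps^2+2/\eps\le\beta$ distinct types per class. Within each class the paths $Q'(i)$ form a sub-multiset of the paths $Q(i)$. So an interval places at most $1/\eps^2$ distinct paths per class, and the capacities are respected. At most $n$ requests and $n$ vouchers are issued in total. Thus all moves are legal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Fix a task $i$ and condition on the history $\pi$ sampled for $\tp(i)$. Let $a$ and $b$ be the conditional probabilities that $i$ is claimed at its first and at its last end, with $b=0$ if the two ends coincide. Then
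\[
a+b=\sum_{\pi'\succeq\pi}\sum_\tau\frac{y_{\pi',i,\tau}}{x_\pi}\le1
\]
by \eqref{lp:once}. Distinct ends lie in different children of $\tp(i)$, so the two events are conditionally independent. Therefore $i$ is claimed with conditional probability
\[
a+b-ab\ge(a+b)-\tfrac14(a+b)^2\ge\tfrac34(a+b).
\]
Multiplying by $w(i)x_\pi$ and summing over $\pi$ and $i$ gives the first statement.

For the second statement we fix the random choices from the top down by the method of conditional expectations. Given the choices fixed so far, the probability that $i$ is claimed is an explicit sum over the histories of $\tp(i)$ and of the at most two leaves at the ends of $i$. It can therefore be computed within the time bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

By Lemmas~\ref{lem:feasible}--\ref{lem:round}, we find a feasible solution of weight at least $\frac34(1-3\eps)\opt$ in deterministic time $(nm)^{O(C\log^2m/\eps^4)}$. Insert this algorithm into Lemma~\ref{lem:pre} and divide $\eps$ by a suitable constant. Part~(b) gives the first statement of the theorem and part~(a) the second.\qed

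\section{Hardness of approximation of \spanUFP}\label{sec:hard}

Section~\ref{sec:prelim} turns an instance of 3-Dimensional Matching into a set system. Section~\ref{sec:red} uses this system to prove Theorem~\ref{thm:hard}. We write $[M]=\{1,\dots,M\}$.

\subsection{Preliminaries}\label{sec:prelim}

An instance of 3-Dimensional Matching (3DM) has a vertex set $V$, made of three parts of size $q$, and a set $F$ of hyperedges, each with one vertex from every part. A \emph{matching} is a set of pairwise disjoint hyperedges.

\begin{theorem}[Petrank~\cite{Pet94}]\label{thm:petrank}
There are an integer $\Delta\ge3$ and a constant $\gamma\in(0,1)$ for which the following is $\mathsf{NP}$-hard. Given a 3DM instance in which every vertex lies in at most $\Delta$ hyperedges, distinguish \emph{yes-instances}, which have a matching of size $q$, from \emph{no-instances}, in which every matching has size at most $(1-\gamma)q$.
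\end{theorem}

Fix such an instance. We may assume that $q\ge2$ and that no vertex is isolated, so that $\rho\coloneqq|F|/q$ lies in $[1,\Delta]$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\Delta$ and $\gamma$. We also need a classical inequality.

\begin{theorem}[Motzkin and Straus~\cite{MS65}]\label{thm:ms}
If a graph has independence number $\nu$ and its vertices carry numbers $y_g\ge0$, then
$\big(\sum_gy_g\big)^2\le\nu\big(\sum_gy_g^2+\sum_{g\sim g'}y_gy_{g'}\big)$,
where the last sum runs over ordered pairs of adjacent vertices.
\end{theorem}

Let $M,H\ge1$ be integers and consider words over the alphabet $\Sigma=F\times[M]$. For each vertex $x$, give the hyperedges $g\ni x$ distinct indices $\iota(x,g)\in[\Delta]$. Define universes
\[
U_0=\{*\},\qquad U_{j+1}=V\times([M]\times U_j)^\Delta .
\]
Each word $\omega\in\Sigma^j$ gets a set $C(\omega)\subseteq U_j$. The empty word gets $U_0$, and
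\[
C\big((g,z)\,\omega\big)=\big\{\big(x,(z_1,u_1),\dots,(z_\Delta,u_\Delta)\big):\ x\in g,\ z_{\iota(x,g)}=z,\ u_{\iota(x,g)}\in C(\omega)\big\}.
\]
For $Z\subseteq\Sigma^j$ let $\cov(Z)=|\bigcup_{\omega\in Z}C(\omega)|/|U_j|$. For $Z\subseteq\Sigma^H$ let $\xi_h(Z)$ be the number of distinct length-$h$ prefixes of words in $Z$, divided by $(qM)^h$. Put
\[
\cost(Z)=\frac1H\sum_{h=1}^H\xi_h(Z),\qquad s_0=\frac{12\Delta}{\gamma H}.
\]

\begin{lemma}\label{lem:sets}
The set system has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|C(\omega)|=|U_H|/(qM)^H$ for all $\omega\in\Sigma^H$, and $|U_H|\le(3qM)^{(2\Delta)^H}$.
\item If $F^*$ is a matching of size $q$, then $\cov\big((F^*\times[M])^H\big)=1$.
\item In a no-instance, $\cov(Z)\le s_0\cost(Z)$ for every $Z\subseteq\Sigma^H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each letter multiplies the density of the set by $\frac3{3q}\cdot\frac1M$. The second bound follows by induction from $|U_{j+1}|\le(3qM|U_j|)^\Delta$.

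(b) We use induction on the length. Given $(x,(z_1,u_1),\dots,(z_\Delta,u_\Delta))$, take $g\in F^*$ with $x\in g$, let $\iota=\iota(x,g)$, and take a word $\omega$ over $F^*\times[M]$ with $u_\iota\in C(\omega)$. The word $(g,z_\iota)\,\omega$ covers the element.

(c) Assume $Z\ne\emptyset$ and let $\kappa=1/(3\Delta)$. For a word $\alpha$ of length at most $H$ put $y_\alpha=\cov(\{\omega:\alpha\omega\in Z\})\in[0,1]$. This number is positive exactly when $\alpha$ is a prefix of a word in $Z$. We claim that for every $\alpha$ of length less than $H$,
\begin{equation}\label{eq:local}
y_\alpha+\kappa y_\alpha^2\le\frac1{qM}\sum_{(g,z)\in\Sigma}\Big(y_{\alpha(g,z)}+\kappa(1-\gamma)\,y_{\alpha(g,z)}^2\Big).
\end{equation}
To prove this, let
\[
\bar y_g=\frac1M\sum_{z\in[M]}y_{\alpha(g,z)},\qquad Y=\frac1q\sum_{g\in F}\bar y_g,\qquad\Gamma=\frac1q\sum_{g\sim g'}\bar y_g\bar y_{g'},
\]
where $g\sim g'$ runs over ordered pairs of distinct intersecting hyperedges. Fix $x\in V$ and draw the other coordinates of an element of $U_{H-|\alpha|}$ uniformly at random. For $g\ni x$, consider the event that the element lies in $C((g,z)\omega)$ for some $z,\omega$ with $\alpha(g,z)\omega\in Z$. It has probability $\bar y_g$. These at most $\Delta$ events depend on different coordinates, so they are independent. If $k$ of them occur, then $\min\{k,1\}\le k-k(k-1)/\Delta$. Taking expectations and averaging over $x$ gives
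\[
y_\alpha\le\frac1{3q}\sum_{x\in V}\Big(\sum_{g\ni x}\bar y_g-\frac1\Delta\sum_{\substack{g,g'\ni x\\ g\ne g'}}\bar y_g\bar y_{g'}\Big)\le Y-\kappa\Gamma .
\]
The intersection graph of $F$ has independence number at most $(1-\gamma)q$. So Theorem~\ref{thm:ms} yields
\[
y_\alpha^2\le Y^2\le\frac{1-\gamma}q\sum_g\bar y_g^2+\Gamma .
\]
Adding $\kappa$ times this inequality to the previous one cancels $\Gamma$. Now \eqref{eq:local} follows from $\bar y_g^2\le\frac1M\sum_zy_{\alpha(g,z)}^2$.

For $0\le h\le H$ define the positive numbers
\[
a_h=(qM)^{-h}\sum_{\alpha\in\Sigma^h}y_\alpha,\qquad b_h=(qM)^{-h}\sum_{\alpha\in\Sigma^h}y_\alpha^2,\qquad\Phi_h=a_h+\kappa b_h\le2a_h .
\]
Summing \eqref{eq:local} over $\Sigma^{h-1}$ shows that $\Phi_h-\Phi_{h-1}\ge\kappa\gamma b_h$. By Cauchy--Schwarz, $a_h^2\le\xi_hb_h$, where $\xi_h=\xi_h(Z)$. Hence
\[
\frac1{\Phi_{h-1}}-\frac1{\Phi_h}\ge\frac{\kappa\gamma b_h}{\Phi_h^2}\ge\frac{\kappa\gamma}{4\xi_h}.
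\]
We sum over $h\in[H]$ and compare the harmonic with the arithmetic mean:
\[
\frac1{\cov(Z)}=\frac1{a_0}\ge\frac1{\Phi_0}\ge\frac{\kappa\gamma}4\sum_{h=1}^H\frac1{\xi_h}\ge\frac{\kappa\gamma H}{4\cost(Z)}=\frac1{s_0\cost(Z)}.\qedhere
\]
\end{proof}

\subsection{The reduction from 3DM}\label{sec:red}

The reduction passes through an intermediate problem. A \emph{labelled tree} $\cA$ is a rooted tree with levels $0,\dots,L$, in which all nodes of one level have the same number of children, together with the following data.
\begin{itemize}
\item Every node except the root has a \emph{label}. Nodes with equal labels lie on the same level.
\item Every level $\ell\ge1$ has a rational weight $w_\ell\ge0$, which is the weight of each of its labels.
\item Every level $\ell\ge1$ has a \emph{reach} $r(\ell)\in[\ell]$. A node of level $\ell$ \emph{conflicts} with its ancestors on the levels $r(\ell),\dots,\ell-1$.
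\end{itemize}
A \emph{selection} is a conflict-free set of non-root nodes. Its value is the total weight of the distinct labels in it, and $\opt(\cA)$ is the largest value of a selection. The \emph{mass} $W(\cA)$ is the sum, over all non-root nodes, of the weight of their label.

To keep track of sizes we put $\|\cA\|=1+L+\log_q(M_\cA D_\cA)$. Here $M_\cA$ is the number of leaves and $D_\cA$ is the least common denominator of the weights. The reduction rests on two lemmas.

\begin{lemma}\label{lem:embed}
Given a labelled tree $\cA$ with $N$ nodes and depth $L\ge1$, we can construct in polynomial time a \spanUFP{} instance with optimum $\opt(\cA)$. It has one task for each label, with the weight of that label. It has $N(N+1)$ edges, and its demands and capacities are at most $(N+1)^{L+1}$.
\end{lemma}

\begin{lemma}\label{lem:amplify}
Let $H\ge1$, $k=\Delta^H$ and $t=(kH)^2$. There is a number $\eta\in[1/k,1]$ such that every labelled tree $\cA$ can be transformed, in time polynomial in the output size, into a labelled tree $\cA'$ with the following properties.
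\begin{enumerate}[label=(\arabic*)]
\item In a yes-instance, $\opt(\cA')\ge\eta+(1-\eta)\opt(\cA)$.
\item In a no-instance, $\opt(\cA')\le\max\{\opt(\cA),s_0\}+W(\cA)/t$.
\item $W(\cA')\le W(\cA)+H$.
\item $\|\cA'\|\le2^{O(H)}\|\cA\|$, and $\cA'$ has at least $q$ labels of positive weight.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\cA_0$ be a single node, and let $\cA_{j+1}=\cA_j'$ for $j<k$. Then $W(\cA_j)\le kH$ for all $j\le k$. In a yes-instance,
\[
\opt(\cA_k)\ge1-(1-\eta)^k\ge1-1/e>1/2 .
\]
In a no-instance, induction gives $\opt(\cA_j)\le s_0+j\cdot kH/t$, and so
\[
\opt(\cA_k)\le s_0+1/H=O(1/H).
\]
Thus the two cases differ by a factor $\Omega(H)$.

We have $\|\cA_k\|\le2^{O(Hk)}=2^{2^{O(H)}}$, and a tree of depth $L$ has at most $L+1$ times as many nodes as leaves. Apply Lemma~\ref{lem:embed} to $\cA_k$, delete the tasks of weight $0$, and multiply all weights by $D_{\cA_k}$. The resulting instance has $n\ge q$ tasks. Its size, all numbers in it, and the time to construct it are at most $q^{2^{2^{O(H)}}}$. For constant $H$ this is a polynomial, and the first statement follows from Theorem~\ref{thm:petrank}.

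For the second statement we may assume that $q$ is large. Take $H=\lfloor c'\log\log\log q\rfloor$, with $c'>0$ so small that the above bound is at most $q^{\log q}$. Then $\log\log\log(nm)\le\log\log\log q+O(1)$, so the gap is $\Omega(\log\log\log(nm))$. A quasi-polynomial algorithm with a smaller ratio would decide the 3DM instance in time $q^{\mathrm{poly}(\log q)}$.
\end{proof}

It remains to prove the two lemmas. For the first, we make demands increase and lengths decrease among the labels of one level. As a result, no task can take the place of another.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $K=N+1$, and let $N_\ell$ be the number of nodes in the subtree of a node of level $\ell$. Name the labels of level $\ell$ by pairs $(\ell,a)$ with $a\in[N]$. Task $(\ell,a)$ has weight $w_\ell$, demand $aK^\ell$ and length $KN_\ell-a$.

We give each node $v$ a subpath $I_v$. The root gets the whole path, which has $KN$ edges. A node with label $(\ell,a)$ gets $KN_\ell-a$ edges. If a node $v$ of level $\ell$ has $b\ge1$ children, then $N_\ell=1+bN_{\ell+1}$, so $|I_v|>bKN_{\ell+1}$. Each child needs at most $KN_{\ell+1}-1$ edges. We can therefore put the subpaths of the children disjointly into $I_v$, each followed by an edge of $I_v$ that belongs to no child. The edges of $I_v$ that belong to no child are \emph{owned} by $v$. Every node owns at least one edge, and the subpaths of one level are pairwise disjoint and non-adjacent.

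Edges owned by the root have capacity $0$. Edges owned by a node with label $(\ell,a)$ have capacity
\begin{equation}\label{eq:cap}
aK^\ell+K^{r(\ell)}-1<(a+1)K^\ell\le K^{\ell+1}.
\end{equation}

Suppose that a feasible solution schedules task $(\ell,a)$ on a path $P$. By \eqref{eq:cap}, $P$ avoids all edges owned by nodes of level less than $\ell$. Hence $P\subseteq I_v$ for a node $v$ with some label $(\ell,a')$. Comparing lengths gives $a\ge a'$. As $P$ is longer than the subpath of any child of $v$, it contains an edge owned by $v$, and \eqref{eq:cap} gives $a\le a'$. Thus $a=a'$ and $P=I_v$. So every feasible solution corresponds to a set $S$ of nodes with distinct labels.

We show that such a set $S$ respects the capacities if and only if it is conflict-free. Let $e$ be owned by a node $v$ of level $\ell\ge1$. The load on $e$ comes from $v$ and its ancestors. For any $j$, the ancestors of level less than $j$ contribute at most $\sum_{i<j}(K-1)K^i\le K^j-1$. If $v\notin S$, taking $j=\ell$ shows that $e$ is not overloaded. If $v\in S$, the capacity left for the ancestors is $K^{r(\ell)}-1$. This is enough for all ancestors of level less than $r(\ell)$ together, and too little for any other ancestor.

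Finally, keeping one node per label does not change the value of a selection. So the two optima agree.
\end{proof}

For Lemma~\ref{lem:amplify} we need one operation. Consider a labelled tree with $b$ leaves, a labelled tree $\cB$ and a rational $\lambda>0$. To \emph{append} $\lambda\cB$, we identify each of the $b$ leaves with the root of its own copy of $\cB$. The leaf keeps its label. Each copy receives new labels, and its weights are multiplied by $\lambda/b$. The reaches are shifted so that a new node conflicts with the same nodes of its copy as in $\cB$, and with no other ancestor. The result is a labelled tree, and its optimum and mass have grown by $\lambda\opt(\cB)$ and $\lambda W(\cB)$.

Let $\cA^t$ arise from a single node by appending $\frac1t\cA$ in $t$ successive rounds. Then $\opt(\cA^t)=\opt(\cA)$ and $W(\cA^t)=W(\cA)$. The purpose of the repetition is that keeping some root--leaf paths free destroys a proportional part of the optimum.

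\begin{lemma}\label{lem:series}
Mark a fraction $\varphi$ of the leaves of $\cA^t$, together with all their ancestors. Then every selection without marked nodes has value at most $(1-\varphi)\opt(\cA)+W(\cA)/t$.
\end{lemma}
\begin{proof}
The parent of a marked node is marked, and nodes of one level have equally many children. So the fraction of marked nodes does not increase from one level to the next. Let $\varphi_j$ be this fraction among the nodes that are leaves after round $j$. Then $1\ge\varphi_0\ge\dots\ge\varphi_t=\varphi$.

Consider the copies of $\cA$ appended in round $j$. Those with an unmarked root contribute at most $(1-\varphi_{j-1})\opt(\cA)/t\le(1-\varphi)\opt(\cA)/t$. On each level created in this round, the other copies contain a fraction $\varphi_{j-1}$ of the nodes. They contain all marked nodes of the level, and these form a fraction of at least $\varphi_j$. Hence these copies contribute at most $(\varphi_{j-1}-\varphi_j)W(\cA)/t$. Summing over $j\in[t]$ proves the lemma.
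\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $\cB=\cA^t$, and number its $M=M_\cA^t$ leaves by $[M]$. We use the set system of Section~\ref{sec:prelim} with this $M$. Put
\[
\eta=\frac H{\sum_{h=1}^H\rho^h}\in[\Delta^{-H},1],\qquad\lambda_h=\frac{\eta\rho^h}H,\qquad\text{so that}\quad\sum_{h=1}^H\lambda_h=1 .
\]
Starting from a single node, we build $\cA'$ as follows.
\begin{enumerate}[label=(\Alph*)]
\item For $h=1,\dots,H$ perform \emph{stage} $h$. First give every current leaf one child per hyperedge. These children have distinct labels of weight $0$ and conflict with no ancestor. Then append $\lambda_h\cB$. The copies of $\cB$ in stage $h$ correspond to $\Sigma^{h-1}\times F$, and their leaves correspond to the words in $\Sigma^h$.
\item Give the leaf $\omega\in\Sigma^H$ one child for each element of $C(\omega)$, labelled by that element. This \emph{final level} has weight $\eta/|U_H|$ and reach $1$.
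\end{enumerate}
All sets $C(\omega)$ have the same size by Lemma~\ref{lem:sets}(a), so $\cA'$ is a labelled tree. Its final level has $\rho^H|U_H|$ nodes.

(1) Let $F^*$ be a matching of size $q$. Select all children of the words in $(F^*\times[M])^H$. By Lemma~\ref{lem:sets}(b) they have value $\eta$. A copy of $\cB$ in stage $h$ contains an ancestor of these nodes only if all $h$ hyperedges leading to it are in $F^*$. This holds for a fraction $\rho^{-h}$ of the copies. In all other copies we add an optimal selection, which gives the additional value
\[
\sum_{h=1}^H\lambda_h(1-\rho^{-h})\opt(\cA)=(1-\eta)\opt(\cA).
\]

(2) Let $s=\max\{\opt(\cA),s_0\}$, and consider any selection. Let $Z\subseteq\Sigma^H$ be the set of words that have a selected child. By Lemma~\ref{lem:sets}(c), the final level contributes at most $\eta\cov(Z)\le\eta s\cost(Z)$.

Mark the nodes in $Z$ and their ancestors. No marked node is selected, because the final level has reach $1$. The marked leaves of the copies in stage $h$ are the length-$h$ prefixes of $Z$. So the fraction of marked leaves, averaged over these copies, is $\xi_h(Z)\rho^{-h}$. Apply Lemma~\ref{lem:series} to each copy. Together, the stages contribute at most
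\[
\sum_{h=1}^H\lambda_h\Big(\big(1-\xi_h(Z)\rho^{-h}\big)s+\frac{W(\cA)}t\Big)=s-\eta s\cost(Z)+\frac{W(\cA)}t .
\]
Adding the final level gives at most $s+W(\cA)/t$.

(3) The stages have total mass $W(\cA)$. The final level has mass $\eta\rho^H=H\lambda_H\le H$.

(4) Recall that $t=2^{O(H)}$. If $\cA$ has depth $L$, then $\cA'$ has depth $H(1+tL)+1$. By Lemma~\ref{lem:sets}(a),
\[
|U_H|\le M_{\cA'}\le\Delta^H(3qM_\cA^t)^{(2\Delta)^H}.
\]
The numbers $\eta,\lambda_1,\dots,\lambda_H$ have the common denominator $D_0=\sum_h|F|^hq^{H-h}\le H(\Delta q)^H$. Every positive weight in stage $h$ is a weight of $\cA$ multiplied by $\lambda_h/(tb)$, where $b$ is the size of some level of $\cA'$ and thus divides $M_{\cA'}$. Hence $D_{\cA'}\le D_\cA\,t\,D_0\,M_{\cA'}|U_H|$. These bounds give $\|\cA'\|\le2^{O(H)}\|\cA\|$. Finally, no vertex is isolated, so every $x\in V$ is the first coordinate of some label of the final level. Thus this level has at least $3q$ labels.
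\end{proof}

\section{An $O(\log\log m)$-approximation for \bagUFP}\label{sec:loglog}

In this section every task $i$ has a fixed path $P(i)$, and $p(i)=|P(i)|$. We may assume $m\ge4$. Number the edges $1,\dots,m$ and put $u(0)=u(m+1)=0$. Let $b(i)=\min_{e\in P(i)}u(e)$ and $s(i)=b(i)-d(i)$, and delete all tasks with $s(i)<0$. Task $i$ is \emph{small} if $d(i)\le b(i)/2$, and \emph{large} otherwise. Its \emph{rectangle} is
\[
R(i)=P(i)\times\{s(i)+1,\dots,b(i)\}.
\]
Tasks with pairwise disjoint rectangles respect the capacities, because above an edge $e$ they occupy disjoint subsets of $\{1,\dots,u(e)\}$. Like~\cite{GIU15}, we start from two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=(\alph*)]
\item \cite{CCGRS14} \bagUFP{} restricted to small tasks has a polynomial-time $O(1)$-approximation.
\item \cite{BSW14} Every set $S$ of large tasks that respects the capacities has a subset of weight at least $w(S)/4$ whose rectangles are pairwise disjoint.
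\end{enumerate}
\end{theorem}

The new ingredient is the following lemma.

\begin{lemma}\label{lem:points}
In polynomial time we can partition the tasks into $O(\log\log m)$ categories and give each task at most eight points in $\mathbb Z^2$ such that the following holds. If the rectangles of two tasks of one category intersect, then the rectangle of one of them contains a point of the other task.
\end{lemma}
\begin{proof}
Let $h(i)$ be the distance from $P(i)$ to the nearest $f\in\{0,\dots,m+1\}$ with $u(f)\le s(i)$. Then $1\le h(i)\le m$. The \emph{scales} of $i$ are the integers between $\lfloor\log_2p(i)\rfloor$ and $\lfloor\log_2h(i)\rfloor$, both included.

Any non-empty finite interval of positive integers has a unique element of largest $2$-adic valuation, since between two integers of equal valuation there is one of larger valuation. Let $k(i)$ be the scale of $i$ for which $k(i)+1$ has the largest valuation. Call this valuation the \emph{rank} of $i$, and put $\theta(i)=2^{k(i)}$. Task $i$ is \emph{tall} if $p(i)\le h(i)$, and \emph{wide} otherwise. Thus
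\[
\text{tall:}\quad p(i)<2\theta(i),\ \ h(i)\ge\theta(i);\qquad\qquad\text{wide:}\quad h(i)<2\theta(i),\ \ p(i)\ge\theta(i).
\]
A category consists of all tall tasks, or all wide tasks, of one rank. Ranks are at most $\log_2(1+\log_2m)$.

Let $P(i)=\{l,\dots,r\}$ and $\theta=\theta(i)$. Task $i$ receives the four corners of $R(i)$ and at most four more points.
\begin{itemize}
\item If $i$ is tall, consider the \emph{blocks} $\{l+a\theta,\dots,l+(a+1)\theta-1\}\cap[m]$ for $a\in\{-2,-1,0,1\}$. For each non-empty block, $i$ receives the point $(l,\mu)$, where $\mu$ is the least capacity in the block.
\item If $i$ is wide, it receives $(l+a\theta-1,b(i))$ and $(r-a\theta+1,b(i))$ for $a\in\{1,2\}$.
\end{itemize}

Take two tasks of one category whose rectangles intersect, and suppose that neither rectangle contains a corner of the other. Then the rectangles cross, that is, we can name the tasks $i$ and $j$ so that
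\[
P(j)\subseteq P(i)\qquad\text{and}\qquad s(j)\le s(i)<b(i)\le b(j).
\]
This implies $p(j)\le p(i)$ and $h(j)\ge h(i)$. So the scales of $i$ lie neither all below nor all above those of $j$, and the two sets of scales intersect. Their union is an interval and the ranks are equal. By the uniqueness noted above, $\theta(i)=\theta(j)\eqqcolon\theta$.

Suppose that both tasks are tall, and let $l$ be the first edge of $P(j)$. Since $l\in P(i)$ and $p(i)<2\theta$, the blocks of $j$ cover $P(i)$. Take a block that contains an edge of $P(i)$ of capacity $b(i)$, and let $\mu$ be its least capacity. Then $\mu\le b(i)$. All edges of the block have distance less than $\theta\le h(i)$ from $P(i)$, so $\mu>s(i)$. Hence the point $(l,\mu)$ of $j$ lies in $R(i)$.

Suppose that both tasks are wide, and let $P(i)=\{l,\dots,r\}$. Some $f$ with $u(f)\le s(j)$ has distance less than $2\theta$ from $P(j)$. As $u(f)<b(i)$, we have $f\notin P(i)$. By symmetry assume $f<l$. Then $P(j)$ starts between $l$ and $l+2\theta-2$. It has at least $\theta$ edges, so it contains $l+\theta-1$ or $l+2\theta-1$. Since $s(j)<b(i)\le b(j)$, one of the points of $i$ lies in $R(j)$.
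\end{proof}

We finish with the fractional local ratio method of~\cite{BHNSS06}.

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Consider the large tasks of one category. Let $x\ge0$ maximize $\sum_iw(i)x_i$ subject to two kinds of constraints: the tasks of each bag have total value at most $1$, and for each point from Lemma~\ref{lem:points} the tasks whose rectangles contain it have total value at most $1$. Let $N(i)$ be the set of tasks that share a bag with $i$ or whose rectangle meets $R(i)$, including $i$ itself. Call a set \emph{independent} if $j\notin N(i)$ for all distinct members $i,j$. Independent sets are feasible solutions.

Let $T'$ be a non-empty subset of the support of $x$. By Lemma~\ref{lem:points} and the constraints,
\[
\sum_{i\in T'}\ \sum_{j\in N(i)\cap T'}x_ix_j\le(1+2\cdot8)\sum_{i\in T'}x_i .
\]
So some $i\in T'$ satisfies $x(N(i)\cap T')\le17$.

We show by induction on $|T'|$ that, for any real weights $w$, we can find an independent set $S\subseteq T'$ with $w(S)\ge\frac1{17}\sum_{j\in T'}w(j)x_j$. First delete the tasks of non-positive weight, which does not decrease the right-hand side. If nothing is left, return $\emptyset$. Otherwise choose $i$ as above, and obtain $w'$ by subtracting $w(i)$ from the weight of every task in $N(i)$. Note that $w'(i)=0$. Let $S'$ be the set found for $T'\setminus\{i\}$ and $w'$. Return $S=S'$ if $S'$ meets $N(i)$, and $S=S'\cup\{i\}$ otherwise. In both cases $S$ is independent and meets $N(i)$, so
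\[
w(S)\ge w'(S')+w(i)\ge\frac1{17}\Big(\sum_{j\in T'}w'(j)x_j+w(i)\,x(N(i)\cap T')\Big)=\frac1{17}\sum_{j\in T'}w(j)x_j .
\]

We run this procedure for every category, apply Theorem~\ref{thm:known}(a) to the small tasks, and output the best solution. If the small tasks carry at least half the weight of an optimal solution, we obtain weight $\Omega(\opt)$. Otherwise Theorem~\ref{thm:known}(b) gives an independent set of large tasks of weight at least $\opt/8$. Its part in any category is feasible for the linear program of that category. So one of the programs has value $\Omega(\opt/\log\log m)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pre}}\label{app:pre}

The argument follows~\cite{AGHTW25}.

(a) Delete every task that cannot be scheduled on its own. The largest remaining weight $w^*$ is then at most $\opt$. Delete the tasks of weight less than $\eps w^*/n$, which loses at most $\eps\cdot\opt$. Round the other weights down to powers of $1+\eps$. This leaves $O(\log(n/\eps)/\eps)$ distinct weights, and the new optimum is at least $\frac{1-\eps}{1+\eps}\opt\ge(1-2\eps)\opt$. We call the algorithm on this instance.

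(b) Round all demands down to powers of $1+\eps$, which does not decrease the optimum. Let $\theta=n/\eps$, and let the \emph{band} of a task with rounded demand $d$ be $\lfloor\log_\theta d\rfloor$. For each $r\in\{0,\dots,1/\eps-1\}$ we proceed as follows. Delete the tasks whose band is congruent to $r$ modulo $1/\eps$. The tasks in a maximal run of consecutive undeleted bands form a \emph{group}. There are at most $n$ non-empty groups, and each has $O(\log(n/\eps)/\eps^2)$ distinct demands. Apply part~(a) to each group with the full capacities, and take the union of the solutions. For some $r$ the deleted tasks carry at most an $\eps$-fraction of the optimal weight. So the best union has weight at least $(1-\eps)(1-2\eps)\alpha\cdot\opt\ge(1-3\eps)\alpha\cdot\opt$.

Consider an edge $e$ and the highest group whose solution uses $e$. This solution puts rounded load at most $u(e)$ on $e$, so the group contains a task of rounded demand at most $u(e)$. A deleted band separates this task from all lower groups. Hence each task of a lower group has rounded demand less than $u(e)/\theta$, and together these tasks add at most $nu(e)/\theta=\eps u(e)$. Undoing the rounding of the demands costs another factor $1+\eps$.\qed

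\end{document}
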